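\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tE}{\widetilde{E}}

\title[Stability of cubic fourfolds]{A short proof of the stability criterion for cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Laza's theorem characterizing the GIT stable cubic fourfolds by their singularities. Both implications are proved, for arbitrary singularities. The computer enumeration of one-parameter subgroups is replaced by five linear inequalities, and the case-by-case recognition of singularities by completing a square.
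\end{abstract}
\maketitle

\section{Introduction}\label{sectintro}
It has been known since Hilbert \cite{hilbert} that a cubic surface is stable exactly when it has no singularities other than nodes. For cubic threefolds, Allcock \cite{allcock} showed that the singularities to be allowed are $A_1,\dots,A_4$. In dimension four all the simple singularities are allowed, a fact that underlies the study of the period map for cubic fourfolds. The precise statement is the main result of Laza \cite[Thm.~1.1]{laza}, and our aim is to give it a short proof.

\begin{theorem}[Laza]\label{mainthm}
Let $Y\subset\bP^5$ be a cubic hypersurface. Then $Y$ fails to be stable exactly when it has at least one of the following properties:
\begin{itemize}
\item[i)] $\Sing(Y)$ contains a curve whose linear span has dimension at most $3$;
\item[ii)] some singular point of $Y$, isolated or not, deforms to $\tE_6$, $\tE_7$ or $\tE_8$.
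\end{itemize}
Consequently, a cubic fourfold with finite singular locus is stable precisely when all its singularities are simple.
\end{theorem}

The proof in \cite{laza} has two laborious steps. The maximal non-stable sets of monomials are first listed by a computer program. They are then translated into conditions on flags, and these are matched with singularities by working through the types $D_n$, $E_6$, $E_7$, $E_8$. An independent analysis, also based on the numerical criterion, is due to Yokoyama \cite{yokoyama}.

\smallskip

Later work has recovered parts of the theorem from general criteria. Park \cite[Thm.~A]{park} proved that a hypersurface of degree $d\ge3$ in $\bP^n$ is stable if its minimal exponent, an invariant coming from the theory of $\mathcal D$-modules, exceeds $(n+1)/d$. This implies that cubic fourfolds with simple singularities are stable. It does not give the converse, and it does not reach the stable cubic fourfolds with a curve of singularities, whose minimal exponent is at most $2$. There are also elementary criteria of Mordant \cite{mordant} and He \cite{he}; for cubic fourfolds, that of He proves stability in the nodal case.

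\smallskip

We avoid both laborious steps. If i) fails and there is no singular point of corank $3$ or more, then destabilizing weights satisfy five linear inequalities. We show that these leave only two possible shapes for the equation, according to the weight of the single monomial $x_0x_2x_5$ (Proposition \ref{propweights}). To pass between these shapes and condition ii), we use one formula for the plane curve singularity underlying a point of corank $2$ (Lemma \ref{lemformula}). The formula serves for both implications, and it holds whether or not the singularity is isolated.

\smallskip

Several ingredients are borrowed. The six weight vectors that appear below are those of \cite{laza}, as is the use of chords in section \ref{sectcurve}. Three of the five inequalities are a case of a lemma of Benoist \cite[Lemme~3.2]{benoist}, on which \cite{mordant} is based. Such inequalities are combined with the rank of the Hessian in \cite{he}, where one also finds the device of changing the two lightest coordinates to produce a singular point. The use of Arnold's theorem on semiquasihomogeneous germs follows \cite{allcock} and \cite{laza}, and the two ideals of section \ref{sectlocal} are familiar from the classification of simple singularities \cite[\S I.2.4]{gls}.

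\smallskip

The paper is arranged as follows. Section \ref{sectweights} contains the numerical part of the argument. Conditions i) and ii) are treated in sections \ref{sectcurve} and \ref{sectlocal}, and the theorem is deduced in section \ref{sectproof}. Section \ref{sectremarks} compares our cases with those of \cite{laza}. No result of \cite{laza} is used.

\subsection{Notations and Conventions}\label{sectnotations}
We work over $\bC$. A cubic fourfold $Y$ is given by any nonzero cubic form $f(x_0,\dots,x_5)$, and $\Sing(Y)$ is the zero set of the partial derivatives of $f$. \emph{Stable} means properly stable for $\SL(6)$, in the sense of \cite{GIT}. We put $p=(1:0:\dots:0)$, and write $\Lambda_k\cong\bP^k$ for the subspace $(x_{k+1}=\dots=x_5=0)$.

\smallskip

The \emph{simple} singularities are $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. An isolated singularity has type $\tE_6$, $\tE_7$ or $\tE_8$ if, in suitable analytic coordinates, its equation is respectively a cubic form in $x_1,x_2,x_3$, a quartic form in $x_1,x_2$, or a cubic form in $x_1^2,x_2$, plus the sum of the squares of any remaining variables. These equations are quasihomogeneous of degree $1$ for the weights $(\frac13,\frac13,\frac13)$, $(\frac14,\frac14)$, $(\frac16,\frac13)$, the remaining variables having weight $\frac12$. A germ $h$ \emph{deforms to} $\tE_r$ if there are a holomorphic family $h_s$ with $h_0=h$ and sequences $s_n\to0$, $p_n\to0$ such that $(h_{s_n}=0)$ has type $\tE_r$ at $p_n$.

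\smallskip

We use three standard facts of local singularity theory.
\begin{itemize}
\item[(A)] \emph{Splitting lemma} \cite[Ch.~11]{AGV}. Let $h(z,y)$ be singular at the origin, with invertible Hessian in the variables $y$. Let $y=\eta(z)$, $\eta(0)=0$, be the solution of $\nabla_yh=0$, and call $g(z)=h(z,\eta(z))$ the \emph{residual germ}. Then $h$ is equivalent to $g(z)+\sum y_i^2$, and an isolated singularity $h$ determines $g$ up to equivalence.
\item[(B)] \emph{Arnold's theorem} \cite[pg.~209]{AGV}. Suppose that, for the weights of $\tE_r$, a germ has no terms of degree less than $1$, and its part of degree $1$ has an isolated singularity. Then the germ has type $\tE_r$.
\item[(C)] An isolated hypersurface singularity is simple if and only if it deforms to none of $\tE_6,\tE_7,\tE_8$ (\cite{arnold}, \cite[Ch.~15]{AGV}).
\end{itemize}
Fact (C) is needed only to deduce the last sentence of Theorem \ref{mainthm} from the rest.

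\section{Numerical study of stability}\label{sectweights}
Given rational numbers $w_0,\dots,w_5$, assign the weight $w_i+w_j+w_k$ to the monomial $x_ix_jx_k$. We say that $w$ \emph{destabilizes} $f$ if
$$0=w_0\le w_1\le\dots\le w_5,\qquad w_0+\dots+w_5=12,$$
and every monomial of $f$ has weight at least $6$. The Hilbert--Mumford criterion \cite[Thm.~2.1]{GIT} then reads: \emph{$Y$ is not stable if and only if, in some coordinates, some $w$ destabilizes $f$.} Indeed, the usual statement asks for integers $a_0\le\dots\le a_5$, not all zero and with sum zero, for which all monomials of $f$ have non-negative weight. One passes from $a$ to $w$ by $w_i=2-2a_i/a_0$, and back by clearing the denominators of the $w_i-2$.

\begin{definition}\label{defN}
We say that $Y$ has \emph{type $N_r$} ($r=6,7,8$) if in some coordinates
$$f=x_0\,q(x_1,\dots,x_5)+c(x_1,\dots,x_5),$$
where the quadratic form $q$ and the cubic form $c$ are as follows:
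\begin{itemize}
\item[($N_6$)] $q=q(x_4,x_5)$;
\item[($N_7$)] $q=q(x_3,x_4,x_5)$ has rank $3$, and $c(x_1,x_2,0,0,0)=0$;
\item[($N_8$)] $q=x_3x_5+x_4^2$ and $c=bx_1^2x_5+x_1R(x_2,\dots,x_5)+S(x_2,\dots,x_5)$, with $b\in\bC$ and $R$ in the ideal $(x_4,x_5)$.
\end{itemize}
\end{definition}

Such cubics are not stable, since their equations are destabilized respectively by
\begin{equation}\label{eqthree}
(0,2,2,2,3,3),\qquad (0,\tfrac32,\tfrac32,3,3,3),\qquad (0,1,2,2,3,4).
\end{equation}
We show that every other non-stable cubic satisfies i). The first step is Benoist's inequality.

\begin{lemma}\label{lembenoist}
If $w$ destabilizes $f$ and $Y$ does not satisfy {\rm i)}, then $2w_k+w_{6-k}\ge6$ for $k=1,2,3$.
\end{lemma}
\begin{proof}
Otherwise $f$ has no monomial $x_ix_jx_l$ with $i,j\le k$ and $l\le 6-k$. So $\partial f/\partial x_l$ vanishes on $\Lambda_k$ for $l\le6-k$. There remain $k-1$ partial derivatives, and their common zero set in $\Lambda_k\cong\bP^k$ contains a curve.
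\end{proof}

\begin{proposition}\label{propweights}
A non-stable cubic fourfold that does not satisfy {\rm i)} has type $N_6$, $N_7$ or $N_8$.
\end{proposition}
\begin{proof}
Let $w$ destabilize $f$. By Lemma \ref{lembenoist},
\begin{equation}\label{eqcurve}
2w_1+w_5\ge6,\qquad 2w_2+w_4\ge6,\qquad w_3\ge2.
\end{equation}
The last two inequalities give
\begin{equation}\label{eq15}
w_1+w_5=12-(w_2+w_3+w_4)\le 7-\tfrac12w_4\le6.
\end{equation}

We first arrange that $p$ is singular. Since $w_4\le w_5\le7-\frac12w_4$, we have $w_4<6$, so $x_0^2x_j$ does not occur in $f$ for $j\le4$. If $w_1>0$, neither does $x_0^2x_5$, by (\ref{eq15}). If $w_1=0$, then $w$ remains destabilizing after any linear change of $x_0,x_1$. We choose one for which the part $x_5Q(x_0,x_1)$ of $f$ satisfies $Q(1,0)=0$. In either case $f=x_0q+c$, with $q$ and $c$ independent of $x_0$.

If $\rk q\le2$, then $Y$ has type $N_6$. Assume that $\rk q\ge3$. Then
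\begin{equation}\label{eqrank}
w_4\ge3,\qquad w_3+w_5\ge6.
\end{equation}
Indeed, if the first inequality failed, $x_5$ would divide $q$; if the second failed, $q$ would involve only $x_4$ and $x_5$. There are now two cases.

\smallskip

\emph{Case $w_2+w_5<6$.} Then $q$ involves only $x_3,x_4,x_5$. Also $w_3>w_2$ by (\ref{eqrank}), so (\ref{eqcurve}) and (\ref{eqrank}) give
$$24=(2w_1+w_5)+(w_3+w_5)+2w_4+(2w_2+w_3)>18+3w_2.$$
Thus $3w_2<6$. Hence $c(x_1,x_2,0,0,0)=0$, and $Y$ has type $N_7$.

\smallskip

\emph{Case $w_2+w_5\ge6$}, that is, $w_1+w_3+w_4\le6$. Since $w_4\ge3$, (\ref{eq15}) gives $w_1+w_5<6$, and so $w_1>0$ by (\ref{eqcurve}). From $w_1>0$, $w_3\ge2$, $w_4\ge3$ and $w_1+w_3+w_4\le6$ we get $w_1\le1$ and $w_3<3$. Therefore
$$w_0<w_1<w_3<w_4.$$
The monomials $x_0x_3x_4$, $x_1^2x_4$ and $x_1x_3^2$ are thus strictly lighter than $x_1x_3x_4$. Like $x_0x_1x_5$, they have weight less than $6$. So $f$ contains none of these four monomials, and none obtained from them by lowering indices. This says that
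$$f=x_0(ax_4^2+x_5m)+bx_1^2x_5+x_1R+S,$$
where $a,b\in\bC$, the forms $m,R,S$ involve only $x_2,\dots,x_5$, and $R\in(x_4,x_5)$. As $\rk q\ge3$, we have $a\ne0$, and $m,x_4,x_5$ are linearly independent. After a linear change of $x_2,\dots,x_5$ that makes $m,\sqrt a\,x_4,x_5$ the last three coordinates, $f$ has the form $N_8$.
\end{proof}

\section{Cubic fourfolds singular along a curve}\label{sectcurve}
Lines, plane curves and space curves can be treated together, by reversing the argument of Lemma \ref{lembenoist}.

\begin{proposition}\label{propcurve}
A cubic fourfold that satisfies {\rm i)} is not stable.
\end{proposition}
\begin{proof}
Choose an irreducible curve $C\subset\Sing(Y)$ and coordinates in which its span is $\Lambda_k$, with $1\le k\le3$. A line through two singular points of a cubic lies on the cubic. The chords of $C$ fill a dense subset of $\Lambda_k$; for $k=3$ this is the classical fact that an irreducible non-planar curve has a three-dimensional secant variety \cite[Lecture~11]{harris}. Hence $\Lambda_k\subset Y$, and
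$$f=\sum_{j>k}x_j\,q_j(x_0,\dots,x_k)+f',\qquad f'\in(x_{k+1},\dots,x_5)^2.$$
The quadratic forms $q_j=(\partial f/\partial x_j)|_{\Lambda_k}$ vanish on $C$, and they span a space of dimension at most $k-1$. For $k=1$ they are zero; for $k=2$ the curve $C$ lies on at most one conic; and for $k=3$ there are only two of them. After a linear change of $x_{k+1},\dots,x_5$, all the $q_j$ except the last $k-1$ are zero.

Give weight $0$ to $x_0,\dots,x_k$, weight $6$ to the last $k-1$ variables, and weight $3$ to the other $6-2k$. These weights have sum $12$ and destabilize $f$.
\end{proof}

\section{Singularities that deform to $\tE_r$}\label{sectlocal}
We now relate condition ii) to the types $N_r$. Write $z=(x_1,x_2)$ and $y=(x_3,x_4,x_5)$. Let $\fm$ be the maximal ideal of $\bC\{z\}$, and put
$$I_7=\fm^4,\qquad I_8=(x_1^2,x_2)^3=\big((x_2)+\fm^2\big)^3.$$
Thus $I_r$ consists of the germs with no terms of degree less than $1$ for the weights of $\tE_r$. The first lemma is essentially classical. We include a proof because we need it for non-isolated singularities as well.

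\begin{lemma}\label{lemlocal}
Let $h\in\bC\{x_1,\dots,x_5\}$ be singular at the origin, with quadratic part $q$.
\begin{itemize}
\item[(a)] If $\rk q\le2$, then $h$ deforms to $\tE_6$. If $\rk q\ge4$, it deforms to no $\tE_r$.
\item[(b)] If $q=q(y)$ has rank $3$, then $h$ deforms to some $\tE_r$ if and only if, after a linear change of $z$, the residual germ $g$ lies in $I_7$ or in $I_8$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\rk q\le2$, we may assume that $q=q(x_4,x_5)$. In this case, and in the cases $g\in I_7$ and $g\in I_8$ of (b), add to $h$ respectively
$$t(x_1^3+x_2^3+x_3^3+x_4^2+x_5^2),\qquad t(x_1^4+x_2^4),\qquad t(x_1^6+x_2^3).$$
In the last two cases this adds the same expression to $g$. The part of weighted degree $1$ of the new $h$, respectively the new $g$, has an isolated singularity for all but finitely many $t$, because this is a Zariski open condition that holds at $t=\infty$. By (A) and (B), we obtain a deformation to $\tE_6$, $\tE_7$ or $\tE_8$.

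Conversely, let $h$ deform to $\tE_r$. Translating the points $p_n$ to the origin, we get germs $h_n$ of type $\tE_r$ that converge to $h$ coefficient by coefficient. Their Hessians have rank at most $3$, so $\rk q\le3$. Suppose that $q=q(y)$ has rank $3$. For large $n$ the Hessian of $h_n$ in $y$ is invertible. So $r=7$ or $8$, and by (A) the residual germ $g_n$ of $h_n$ is a plane curve singularity of type $\tE_r$. Each Taylor coefficient of a residual germ depends continuously on finitely many coefficients of the original germ, so $g_n\to g$.

If $r=7$, then $g_n\in\fm^4$, and hence $g\in I_7$. If $r=8$, then $g_n\in((l_n)+\fm^2)^3$ for some nonzero linear form $l_n$. Thus $g_n\circ U_n\in I_8$ for some unitary $2\times2$ matrix $U_n$. A subsequence of the $U_n$ converges to a unitary matrix $U$, and $g\circ U\in I_8$.
\end{proof}

For a cubic, the residual germ is easy to compute modulo these two ideals.

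\begin{lemma}\label{lemformula}
Let $g$ be the residual germ of $h=q(y)+c(z,y)$, where $q$ is a quadratic form of rank $3$ and $c$ is a cubic form.
\begin{itemize}
\item[(a)] We have $g\equiv c(z,0)\pmod{I_7}$.
\item[(b)] Suppose that $c=x_1^2\,\ell(y)+x_1R(x_2,y)+S(x_2,y)$, and let $e\in\bC^3$ be the unique critical point of $q+\ell$. Then
$$g\equiv-q(e)\,x_1^4+x_1R(x_2,x_1^2e)\pmod{I_8}.$$
Moreover, $g\in I_8$ if and only if $q(e)=0$ and $R(x_2,se)=0$ for all $x_2$ and $s$.
\end{itemize}
\end{lemma}
\begin{proof}
The equation for $\eta$ is $\nabla q(\eta)=-\nabla_yc(z,\eta)$, and $\nabla q$ is an invertible linear map. So the components of $\eta$ lie in $\fm^2$, which gives (a).

For (b), give $x_1,x_2$ the weights $1,2$, and write $O(k)$ for series with no terms of weight less than $k$. Then $I_8$ consists of the series $O(6)$. Since $\eta=O(2)$, the equation for $\eta$ gives $\nabla q(\eta)=-x_1^2\nabla\ell+O(3)$, that is, $\eta=x_1^2e+O(3)$. Completing the square, we have $q(y)+x_1^2\ell(y)=q(y-x_1^2e)-q(e)x_1^4$. Hence
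\begin{align*}
g&=q(\eta-x_1^2e)-q(e)x_1^4+x_1R(x_2,\eta)+S(x_2,\eta)\\
&=-q(e)x_1^4+x_1R(x_2,x_1^2e)+O(6).
\end{align*}
The two remaining terms have weights exactly $4$ and $5$, so $g\in I_8$ if and only if both vanish.
\end{proof}

Combining the two lemmas, we obtain:

\begin{proposition}\label{proplocal}
A cubic fourfold of type $N_6$, $N_7$ or $N_8$ satisfies {\rm ii)}. Conversely, a cubic fourfold that satisfies {\rm ii)} has one of these types or is singular along a line.
\end{proposition}
\begin{proof}
If $f=x_0q+c$, a local equation at $p$ is $h=q+c$. For the first assertion we apply Lemma \ref{lemlocal} to $h$. In type $N_6$ we have $\rk q\le2$. In type $N_7$ we have $g\in I_7$, by Lemma \ref{lemformula}(a). In type $N_8$ we have $\ell=bx_5$ and $e=(-b,0,0)$, so $g\in I_8$ by Lemma \ref{lemformula}(b).

Conversely, place at $p$ a singular point that deforms to some $\tE_r$. Then $f=x_0q+c$, with $\rk q\le3$ by Lemma \ref{lemlocal}(a). If $\rk q\le2$, then $Y$ has type $N_6$. Otherwise, by Lemma \ref{lemlocal}(b), we may assume after a linear change of coordinates that $q=q(y)$ and that $g$ lies in $I_7$ or $I_8$. By Lemma \ref{lemformula}(a), the cubic part of $g$ is $c(z,0)$. So if $g\in I_7$, then $Y$ has type $N_7$.

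If $g\in I_8$, then $c(z,0)$ is a multiple of $x_2^3$, so $c$ has the form required in Lemma \ref{lemformula}(b). We conclude that $q(e)=0$ and $R(x_2,se)\equiv0$. If $e=0$, then $\ell=0$ and $f\in(x_2,\dots,x_5)^2$, so $Y$ is singular along the line $\Lambda_1$. If $e\ne0$, we extend the isotropic vector $e$ to a basis of $\bC^3$ in which $e=(1,0,0)$ and $q=x_3x_5+x_4^2$. Then $\ell=-x_5$ and $R(x_2,x_3,0,0)=0$, so $Y$ has type $N_8$.
\end{proof}

\section{Proof of the main result}\label{sectproof}
Suppose that $Y$ is not stable and does not satisfy i). Then $Y$ has some type $N_r$ by Proposition \ref{propweights}, and so satisfies ii) by Proposition \ref{proplocal}.

Conversely, if $Y$ satisfies i), it is not stable by Proposition \ref{propcurve}. If it satisfies ii), then by Proposition \ref{proplocal} it either satisfies i) or has some type $N_r$. In the latter case it is destabilized by one of the vectors (\ref{eqthree}).

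Finally, if $\Sing(Y)$ is finite, then i) cannot hold, and by (C) condition ii) says that some singularity of $Y$ is not simple. This proves Theorem \ref{mainthm}. \qed

\section{Further remarks}\label{sectremarks}
\subsection{Relation to Laza's list}
The proof shows that every non-stable cubic fourfold is destabilized, in suitable coordinates, by one of six vectors. Replacing $w_i$ by $2-w_i$ and rescaling, one recovers the cases S1--S6 of \cite[\S2]{laza}. The vectors of Proposition \ref{propcurve} for $k=1,2,3$ give S1, S5, S2, and those of (\ref{eqthree}) give S6, S4, S3. This list is the starting point for the description of the boundary of the moduli space in \cite[Thm.~1.2]{laza}, a separate result that we have not reproved.

\subsection{Stable cubics with non-isolated singularities}
A singularity of type $A_\infty$ has Hessian of rank $4$. One of type $D_\infty$ has residual germ $x_1x_2^2$, which lies in neither $I_7$ nor $I_8$ in any linear coordinates. By Lemma \ref{lemlocal}, neither singularity deforms to an $\tE_r$. A cubic fourfold with only simple, $A_\infty$ and $D_\infty$ singularities is therefore stable as soon as every curve in its singular locus spans at least a hyperplane. This is the situation for the general members of the strata $\epsilon$ and $\phi$ of \cite{laza}.

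\end{document}
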